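\documentclass[11pt]{amsart}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Integrating factors and Hessian metrics]
      {Integrating factors and Hessian metrics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A metric on a surface is \emph{locally Hessianizable} if, near each point,
its coefficients in a suitable chart are the second partial derivatives of
one function. I give a short, elementary proof of the theorem of Han--Wang
and Bryant that every smooth nondegenerate metric, of any signature, has
this property. It is enough to find an orthonormal coframing whose two
components and connection form have integrating factors with product~$1$.
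When the logarithms of these factors serve as independent variables, the
resulting system is hyperbolic by inspection.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $g$ be a smooth symmetric quadratic form on a manifold $M^n$. Call $g$
\emph{locally Hessianizable} if every point has a neighborhood carrying
smooth coordinates $x^1,\ldots,x^n$ and a smooth function $f$ for which
$$
g=\sum_{i,j}\frac{\partial^2f}{\partial x^i\partial x^j}\,
\d x^i\otimes\d x^j .
$$
Such metrics occur in affine geometry and in information geometry
(see \cite{Shima,AmariNagaoka}). The equations for $x^1,\ldots,x^n,f$ are
overdetermined when $n>2$ and determined when $n=2$.

For real-analytic metrics on surfaces, local solvability was proved by
Amari and Armstrong~\cite{AmariArmstrong} and, independently, by Bryant
(see~\cite{Bryant}), in both cases with Cartan--K\"ahler theory. Han and
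Wang~\cite{HanWang} obtained the smooth Riemannian case from their study of
the Gauss--Codazzi system for Lagrangian isometric embeddings
into~$\mathbb{C}^2$. Bryant~\cite{Bryant} proved the smooth result in every
signature. He prolongs an exterior differential system on the
$6$-dimensional coframe bundle, verifies that it is involutive, finds
solutions of the Gauss equation at which its characteristic cubic has three
distinct real factors, and then applies Yang's theory of involutive
hyperbolic systems~\cite{Yang}.

The purpose of this article is to give a simpler proof of that result,
which is Theorem~\ref{thm: smooth} below. The proof has two steps. First, $g$ is
Hessianizable as soon as an orthonormal coframing and its connection form
have integrating factors $\lambda_1,\lambda_2,\lambda_3$ with
$\lambda_1\lambda_2\lambda_3=1$ (Lemma~\ref{lem: criterion}). Second,
instead of solving for the factors, one can \emph{prescribe} them to be
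$e^{s+t}$, $e^{s-t}$, $e^{-2s}$ and solve for a map from the $st$-plane to
the orthonormal coframe bundle. This gives three first-order equations for
three unknowns, whose linearization at a constant map is
$$
z^1_t=z^1_s,\qquad z^2_t=-z^2_s,\qquad z^3_t=0.
$$
Thus, there is no Gauss equation to solve, no involutivity to check, and no
cubic to factor. The curvature of $g$ never appears.

The only fact about partial differential equations that is needed is the
classical local solvability of strictly hyperbolic systems in two
independent variables (Lemma~\ref{lem: cauchy}). Granting this textbook
result, the proof ends in~\S\ref{sec: hyperbolicity}. Its usual proof is
included in~\S\ref{sec: classical}, so that the whole argument rests on
ordinary differential equations, the Poincar\'e Lemma, and the
Arzel\`a--Ascoli Theorem.

Several ingredients have precedents. The orthogonality of the `mixed
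coordinates' behind Lemma~\ref{lem: criterion} is well known in information
geometry~\cite{AmariNagaoka}. DeTurck and Yang~\cite{DeTurckYang}
constructed orthogonal coordinates on $3$-manifolds by solving a hyperbolic
system for an orthonormal coframing. Exchanging dependent and independent
variables is the classical hodograph method, which Liu~\cite{Liu} has
applied, in other variables, to the Hessian potentials of flat metrics.
To my knowledge, the criterion $\lambda_1\lambda_2\lambda_3=1$ and the
system~\eqref{eq: system} are new.

\section{The orthonormal structure equations}\label{sec: structure}

Let $g$ be smooth and nondegenerate on a surface $M$, and fix $m\in M$.
Changing the sign of $g$ only changes the sign of $f$, so, after shrinking
$M$ around $m$, one can assume that
$$
g=(\alpha^1)^2+\eps\,(\alpha^2)^2,\qquad \eps=\pm1,
$$
for a coframing $(\alpha^1,\alpha^2)$. Its connection form is the unique
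$1$-form $\rho$ with $\d\alpha^1=\eps\,\rho\w\alpha^2$ and
$\d\alpha^2=-\rho\w\alpha^1$.

Let $F=M\times\bbR$, with projection $\pi:F\to M$ and fiber
coordinate~$\theta$. Put $(c,\sigma)=(\cos\theta,\sin\theta)$ if $\eps=1$
and $(c,\sigma)=(\cosh\theta,\sinh\theta)$ if $\eps=-1$. The forms
$$
\omega^1=c\,\alpha^1+\eps\sigma\,\alpha^2,\qquad
\omega^2=-\sigma\,\alpha^1+c\,\alpha^2,\qquad
\omega^3=\d\theta+\rho
$$
are a coframing of $F$. They are the usual canonical and connection forms
of the orthonormal coframe bundle, and they satisfy
$\pi^*g=(\omega^1)^2+\eps\,(\omega^2)^2$ and
\begin{equation}\label{eq: SE}
\d\omega^1=\eps\,\omega^3\w\omega^2,\qquad
\d\omega^2=-\omega^3\w\omega^1 .
\end{equation}

\section{A criterion for Hessianizability}\label{sec: criterion}

\begin{lemma}\label{lem: criterion}
Let $\phi$ be a smooth map from a neighborhood of $0\in\bbR^2$ to $F$ with
$\pi(\phi(0))=m$, and set $\eta^i=\phi^*\omega^i$. Suppose that
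$\eta^1\w\eta^2\ne0$ at~$0$ and that there are smooth functions
$\lambda_1,\lambda_2,\lambda_3$ such that
$$
\d(\lambda_1\eta^1)=\d(\lambda_2\eta^2)=\d(\lambda_3\eta^3)=0
\quad\text{and}\quad\lambda_1\lambda_2\lambda_3=1 .
$$
Then $g$ can be written in Hessian form near $m$.
\end{lemma}

\begin{proof}
Since $\eta^1\w\eta^2\ne0$, the map $\pi\circ\phi$ identifies a small disk
around $0$ with a neighborhood of $m$, on which
$g=(\eta^1)^2+\eps\,(\eta^2)^2$. Put $a=1/\lambda_1$ and $b=1/\lambda_2$,
so that $\lambda_3=ab$. By the Poincar\'e Lemma, there are functions
$u,v,w$ with
$$
\eta^1=a\,\d u,\qquad \eta^2=b\,\d v,\qquad -2\eps\,ab\,\eta^3=\d w .
$$
The structure equations~\eqref{eq: SE} give
\begin{align*}
\d(a^2\,\d u)&=2a\,\d\eta^1=2\eps\,ab\,\eta^3\w\d v=-\d w\w\d v,\\
\d(\eps b^2\,\d v)&=2\eps b\,\d\eta^2=-2\eps\,ab\,\eta^3\w\d u=\d w\w\d u .
\end{align*}
Hence there are functions $p_1$ and $x^2$ with
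$$
\d p_1=a^2\,\d u+w\,\d v,\qquad \d x^2=\eps b^2\,\d v-w\,\d u .
$$
Set $x^1=u$ and $p_2=v$. Then $\d x^1\w\d x^2=\eps b^2\,\d u\w\d v\ne0$, so
$(x^1,x^2)$ is a chart near $m$. Moreover, the terms containing $w$ cancel in
$$
\d p_1\otimes\d x^1+\d p_2\otimes\d x^2
=a^2\,\d u\otimes\d u+\eps b^2\,\d v\otimes\d v=g .
$$
The skew part of this identity says that $p_1\,\d x^1+p_2\,\d x^2$ is
closed, hence equal to $\d f$ for some $f$. Thus
$p_i=\partial f/\partial x^i$, and the identity itself says that $g$ is the
Hessian of $f$ in the chart $(x^1,x^2)$.
\end{proof}

\begin{remark}[Mixed coordinates]
The criterion is suggested by the partial Legendre transform. If $g$ is the
Hessian of $f$ and the functions $u=x^1$ and $v=\partial f/\partial x^2$
are independent, then $g=h_{uu}\,\d u^2-h_{vv}\,\d v^2$, where $h=f-v\,x^2$.
One is therefore led to seek orthogonal coordinates,
$g=E\,\d u^2+G\,\d v^2$, in which $E_v\,\d u-G_u\,\d v$ is closed. Up to a
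constant factor, this $1$-form is $\sqrt{|EG|}$ times the connection form.
\end{remark}

\section{Hyperbolicity and local existence}\label{sec: hyperbolicity}

\subsection{The Cauchy problem}
The following result is classical (see \cite{CourantLax} and
\cite[Chapter~V]{CourantHilbert}). It is proved in~\S\ref{sec: classical}.

\begin{lemma}\label{lem: cauchy}
Let $H(z,q)$ be a smooth $\bbR^n$-valued function defined near
$(0,q_0)\in\bbR^n\times\bbR^n$. If the Jacobian matrix $H_q(0,q_0)$ has $n$
distinct real eigenvalues, then the problem
$$
z_t=H(z,z_s),\qquad z(s,0)=s\,q_0
$$
has a smooth solution $z(s,t)$ on a neighborhood of $(0,0)$.
\end{lemma}

\subsection{Prescribing the integrating factors}
It remains to produce a map to which Lemma~\ref{lem: criterion} applies.

\begin{theorem}\label{thm: smooth}
Every smooth nondegenerate symmetric quadratic form on a surface, definite
or not, is locally Hessianizable.
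\end{theorem}

\begin{proof}
Take $(\lambda_1,\lambda_2,\lambda_3)=(e^{s+t},\,e^{s-t},\,e^{-2s})$ on the
$st$-plane. Choose coordinates $z=(z^1,z^2,z^3)$ on $F$, centered at a
point over $m$, such that $\omega^i=\d z^i$ at $z=0$, and write the unknown
map $\phi$ as $z(s,t)$. Evaluated on $(\partial_s,\partial_t)$, the three
equations $\d(\lambda_i\,\phi^*\omega^i)=0$ become
\begin{equation}\label{eq: system}
\begin{aligned}
\omega^1(z_t)&=\omega^1(z_s)-\d\omega^1(z_s,z_t),\\
\omega^2(z_t)&=-\omega^2(z_s)-\d\omega^2(z_s,z_t),\\
\omega^3(z_t)&=\tfrac12\,\d\omega^3(z_s,z_t).
\end{aligned}
\end{equation}
These are linear equations for $z_t$, and their coefficient matrix is the
identity when $z=z_s=0$. For small $z$ and $z_s$, they are therefore
equivalent to $z_t=H(z,z_s)$, where $H$ is smooth. Since the terms
$\d\omega^i(z_s,z_t)$ are bilinear,
$$
H(0,q)=(q^1,-q^2,0)+O(|q|^2).
$$
In particular, $H_q(0,0)$ has eigenvalues $1$, $-1$, and $0$.

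Let $q_0=(\delta,\delta,0)$, with $\delta>0$ small. Having distinct real
eigenvalues is an open condition, so $H_q(0,q_0)$ has them too, and
Lemma~\ref{lem: cauchy} gives a smooth solution of~\eqref{eq: system} with
$z(s,0)=s\,q_0$. At the origin, $z_s=(\delta,\delta,0)$ and
$z_t=H(0,q_0)=(\delta,-\delta,0)+O(\delta^2)$, so
$$
(\omega^1\w\omega^2)(z_s,z_t)=-2\delta^2+O(\delta^3),
$$
which is nonzero for small $\delta$. By Lemma~\ref{lem: criterion}, $g$ can
be written in Hessian form near the arbitrary point $m$.
\end{proof}

\begin{remark}[The analytic case]
If $g$ is real-analytic, then the forms $\omega^i$, the coordinates $z$,
and hence $H$ can be taken to be real-analytic. Using the
Cauchy--Kovalevskaya Theorem in place of Lemma~\ref{lem: cauchy} then
yields real-analytic $x^1$, $x^2$, and $f$, which recovers the analytic
existence theorem of \cite{AmariArmstrong,Bryant}.
\end{remark}

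\section{The classical existence lemma}\label{sec: classical}

This section gives the standard proof of Lemma~\ref{lem: cauchy} by the
method of characteristics. Nothing in it is new.

\subsection{Diagonal systems}\label{ssec: diagonal}
Consider first a problem of the form
\begin{equation}\label{eq: diagonal}
y^i_t=\mu_i(y)\,y^i_s+B^i(y)\quad\text{(no sum on $i$)},\qquad
y(s,0)=\gamma(s),
\end{equation}
with $\gamma$ smooth near $0$ and $\mu_i$, $B^i$ smooth and real-valued
near $\gamma(0)$. I claim that it has a smooth solution near $(0,0)$.

After multiplying by cutoff functions, one can assume that $\gamma$,
$\mu_i$, and $B^i$ are globally defined and compactly supported. Let
$y_0(s,t)=\gamma(s)$, and define $y_{k+1}$ by
\begin{equation}\label{eq: iteration}
X^i_k\,y^i_{k+1}=B^i(y_k),\quad y_{k+1}(s,0)=\gamma(s),
\quad\text{where } X^i_k=\partial_t-\mu_i(y_k)\,\partial_s\,,
\end{equation}
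that is, by integration along the flow lines of the complete vector
fields~$X^i_k$. By induction, each $y_k$ is smooth and, in the strip
$|t|\le1$, is independent of $s$ for large $|s|$, so each of its
derivatives is bounded in that strip. For $0\le T\le1$, let $\|h\|_T$ be
the supremum of $|h|$ over $|t|\le T$. Integration along flow lines gives
\begin{equation}\label{eq: transport}
\|h\|_T\le\|h\|_0+\int_0^T\|X^i_kh\|_{T'}\,\d T' .
\end{equation}
All constants below are independent of $k$.

Since the $B^i$ are bounded, the $y_k$ are uniformly bounded in the strip.
For $j\ge1$, differentiating~\eqref{eq: iteration} gives
\begin{equation}\label{eq: differentiated}
X^i_k\,\partial_s^jy^i_{k+1}=\partial_s^j\bigl(B^i(y_k)\bigr)
+\sum_{l=1}^j\binom jl\,\partial_s^l\bigl(\mu_i(y_k)\bigr)\,
\partial_s^{j+1-l}y^i_{k+1}.
\end{equation}
Fix $k$ and let $N_j(T)=\max_{k'\le k}\|\partial_s^jy_{k'}\|_T$. By
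\eqref{eq: transport} and \eqref{eq: differentiated},
$$
N_1(T)\le C+C\int_0^T\bigl(1+N_1(T')^2\bigr)\,\d T' .
$$
Comparison with the equation $N'=C(1+N^2)$ bounds $N_1$ on an interval
$[0,\tau]$, with both $\tau>0$ and the bound independent of $k$. For
$j\ge2$, each term in the expanded right side of~\eqref{eq: differentiated}
contains at most one derivative of $y_k$ or $y_{k+1}$ of order $j$, and
none of higher order. So, once $N_1,\ldots,N_{j-1}$ are bounded on
$[0,\tau]$, one has $N_j(T)\le C_j+C_j\int_0^TN_j(T')\,\d T'$ there, and
Gronwall's inequality bounds $N_j$ on the same interval. Using
\eqref{eq: iteration} to eliminate $t$-derivatives, one sees that each
partial derivative of $y_k$ is bounded on $|t|\le\tau$, uniformly in $k$.

Finally,
$$
X^i_k(y^i_{k+1}-y^i_k)=B^i(y_k)-B^i(y_{k-1})
+\bigl(\mu_i(y_k)-\mu_i(y_{k-1})\bigr)\,\partial_sy^i_k\,,
$$
so $\|y_{k+1}-y_k\|_T\le C\int_0^T\|y_k-y_{k-1}\|_{T'}\,\d T'$ for
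$T\le\tau$. Hence $\|y_{k+1}-y_k\|_\tau\le C'(C\tau)^k/k!$, and the $y_k$
converge uniformly on $|t|\le\tau$. By the Arzel\`a--Ascoli Theorem, all of
their derivatives converge locally uniformly, and the limit is a smooth
solution of~\eqref{eq: diagonal}.

\subsection{Reduction to diagonal form}

\begin{proof}[Proof of Lemma~\ref{lem: cauchy}]
Since the eigenvalues of $H_q$ are real and simple near $(0,q_0)$, there
are smooth matrices $L(z,q)$ and $D(z,q)$, with $L$ invertible and $D$
diagonal, such that $LH_q=DL$. Write $L'(\xi,\zeta)$ for the derivative of
$L$ at $(z,q)$ in the direction $(\xi,\zeta)$.

Introduce unknowns $q$ and $r$, which will turn out to be $z_s$ and
$z_{ss}$, and put
$$
J(z,q,r)=H_z\,q+H_q\,r,\qquad
R=L^{-1}\bigl((Lr)_s-L'(q,r)\,r\bigr).
$$
Consider the system
\begin{equation}\label{eq: extended}
z_t=H(z,q),\qquad q_t=J,\qquad r_t=J_z\,q+J_q\,r+H_q\,R,
\end{equation}
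with $(z,q,r)=(s\,q_0,\,q_0,\,0)$ at $t=0$. Given the first two equations,
the third is equivalent to
$$
(Lr)_t=D\,(Lr)_s+L'(H,J)\,r+L(J_z\,q+J_q\,r)-D\,L'(q,r)\,r .
$$
Thus, \eqref{eq: extended} has the form~\eqref{eq: diagonal} in the
unknowns $y=(z,q,Lr)$, and it has a smooth local solution
by~\S\ref{ssec: diagonal}.

Let $\xi=z_s-q$ and $\zeta=q_s-r$. Then $R=r_s+L^{-1}L'(\xi,\zeta)\,r$, and
\eqref{eq: extended} gives
$$
\xi_t=H_z\,\xi+H_q\,\zeta,\qquad
\zeta_t=J_z\,\xi+J_q\,\zeta-H_qL^{-1}L'(\xi,\zeta)\,r .
$$
For each $s$, this is a homogeneous linear system of ordinary differential
equations for $(\xi,\zeta)$ with zero initial values. Hence $q=z_s$, and
$z_t=H(z,z_s)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AmariArmstrong}
S.~Amari and J.~Armstrong, \emph{Curvature of Hessian manifolds},
Differential Geom. Appl. \textbf{33} (2014), 1--12.

\bibitem{AmariNagaoka}
S.~Amari and H.~Nagaoka, \emph{Methods of Information Geometry},
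Transl. Math. Monogr., vol.~191, Amer. Math. Soc., 2000.

\bibitem{Bryant}
R.~L. Bryant, \emph{Hessianizability of surface metrics},
arXiv:2405.06998 (2024).

\bibitem{CourantHilbert}
R.~Courant and D.~Hilbert, \emph{Methods of Mathematical Physics},
vol.~II, Interscience, 1962.

\bibitem{CourantLax}
R.~Courant and P.~Lax, \emph{On nonlinear partial differential equations
with two independent variables}, Comm. Pure Appl. Math. \textbf{2} (1949),
255--273.

\bibitem{DeTurckYang}
D.~DeTurck and D.~Yang, \emph{Existence of elastic deformations with
prescribed principal strains and triply orthogonal systems},
Duke Math. J. \textbf{51} (1984), 243--260.

\bibitem{HanWang}
Q.~Han and G.~Wang, \emph{Hessian surfaces and local Lagrangian
embeddings}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35}
(2018), 675--685.

\bibitem{Liu}
H.~Liu, \emph{On two dimensional flat Hessian potentials},
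arXiv:2512.15079 (2025).

\bibitem{Shima}
H.~Shima, \emph{The Geometry of Hessian Structures},
World Scientific, 2007.

\bibitem{Yang}
D.~Yang, \emph{Involutive hyperbolic differential systems},
Mem. Amer. Math. Soc. \textbf{68} (1987), no.~370.

\end{thebibliography}

\end{document}
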